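\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\p}{\partial}
\newcommand{\Lie}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\wk}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Linear stability of steady viscoelastic flows]{Damping of singularities and the principle of linear stability for steady viscoelastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

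\begin{abstract}
We consider the upper convected Maxwell and Oldroyd-B equations, linearized at a steady flow of arbitrary shape and size, and ask whether the spectrum decides stability. For the Maxwell fluid with inertia, in any smooth bounded domain whose no-slip walls are at rest or move tangentially, we prove that the linearized semigroup is quasi-compact in the energy space. Hence a steady flow is linearly exponentially stable if and only if it has no eigenvalue in the closed right half-plane. No restriction is placed on the Reynolds number, the Weissenberg number or the streamlines. For the Oldroyd-B fluid we prove that spectral stability and linear exponential stability are equivalent if the walls are at rest, and in two dimensions also if they move rigidly. The proofs show that relaxation damps both the singularities carried by shear waves and those attached to the fluid particles. As an application, we obtain quasi-compactness for creeping Maxwell flows.

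\medskip

\noindent
Nous montrons que, pour un fluide de Maxwell surconvect\'e, les valeurs propres d\'ecident de la stabilit\'e lin\'eaire de tout \'ecoulement stationnaire r\'egulier dans un domaine born\'e. Pour un fluide d'Oldroyd-B, la stabilit\'e spectrale \'equivaut \`a la stabilit\'e lin\'eaire exponentielle lorsque les parois sont au repos ou, en dimension deux, en mouvement rigide.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the linear stability of steady flows of viscoelastic fluids. In practice, stability is decided by computing the spectrum of the linearized equations. Our aim is to justify this procedure for the two basic models of polymer rheology.

Let $\Omega$ be a connected open subset of $\mathbb R^{d-k}\times\mathbb T^k$, where $d\geq2$ and $0\leq k\leq d$. We assume that $\overline\Omega$ is compact and that $\p\Omega$ is smooth, possibly empty, with outer normal $n$. The velocity $u$ and the conformation tensor $\mathbf B$ of an Oldroyd-B fluid with unit elastic modulus satisfy
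\begin{gather*}
\rho(\p_tu+u\cdot\nabla u)+\nabla p=\nu\Delta u+\dv\mathbf B+f,\qquad \dv u=0,\\
\p_t\mathbf B+u\cdot\nabla\mathbf B-(\nabla u)\mathbf B-\mathbf B(\nabla u)^T=\alpha(I-\mathbf B).
\end{gather*}
Here $(\nabla u)_{ij}=\p_ju^i$, $\rho\geq0$ is the density, $\nu\geq0$ is the solvent viscosity, and $1/\alpha>0$ is the relaxation time. The case $\nu=0$ is the upper convected Maxwell fluid, and flows with $\rho=0$ are called creeping.

We fix a steady solution $(U,B)$ and put $A:=\nabla U$. The Lie derivative along $U$ acts on scalars, vectors and matrices by
\[
\Lie q=U\cdot\nabla q,\qquad \Lie w=U\cdot\nabla w-Aw,\qquad \Lie\sigma=U\cdot\nabla\sigma-A\sigma-\sigma A^T.
\]
The following hypotheses are in force throughout:
\begin{enumerate}[label=(A\arabic*)]
\item $U\in C^3(\overline\Omega)$ is divergence free and tangent to $\p\Omega$;
\item $B\in C^1(\overline\Omega)$ is symmetric and positive definite, and $\Lie B=\alpha(I-B)$.
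\end{enumerate}
The force $f$ is arbitrary. We write $m$ for the maximum over $\overline\Omega$ of the largest eigenvalue of $B$. The linearized equations are
\begin{equation}\label{lin}
\begin{cases}
\rho(\p_tv+U\cdot\nabla v+Av)+\nabla p=\nu\Delta v+\dv\sigma,\\
\p_t\sigma+\Lie\sigma+\alpha\sigma=Ev:=(\nabla v)B+B(\nabla v)^T-v\cdot\nabla B,\\
\dv v=0,\qquad v|_{\p\Omega}=0.
\end{cases}
\end{equation}

Let $V$ be the space of divergence free fields in $H^1_0(\Omega;\mathbb C^d)$, required to have mean zero if $\p\Omega=\emptyset$. Let $H$ be its closure in $L^2$, and let $\Sigma$ be the space of symmetric matrix fields in $L^2$. If $\rho>0$, we write \eqref{lin} as $\p_tx=G_0x$ in the \emph{energy space} $X:=H\times\Sigma$, with
\[
D(G_0):=\{(v,\sigma)\in V\times\Sigma:\ \Lie\sigma\in\Sigma,\ \ \nu\Delta v+\dv\sigma\in L^2+\nabla L^2\}.
\]
If $\rho=0<\nu$, the Stokes system determines $v\in V$ from $\sigma$. We then take $X:=\Sigma$ and $D(G_0):=\{\sigma\in\Sigma:\Lie\sigma\in\Sigma\}$. In both cases the closure $G$ of $G_0$ generates a strongly continuous semigroup (Proposition \ref{wp}). Its spectral bound and its growth bound are
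\[
s(G):=\sup\{\re z:z\in\operatorname{spec}G\},\qquad \omega(G):=\lim_{t\to\infty}t^{-1}\log\norm{e^{tG}}.
\]
One always has $s(G)\leq\omega(G)$, and the problem is the following.

\emph{Does spectral stability, $s(G)<0$, imply the exponential decay of all solutions of \eqref{lin}?}

A positive answer is known as the principle of linear stability. It is classical for the Navier--Stokes equations, whose semigroup is analytic. Renardy \cite{Re94} took up the question for viscoelastic fluids. He showed that the principle already fails for a first order perturbation of the wave equation on $\mathbb T^2$, and he proved it for parallel shear flows of a class of viscoelastic fluids. His later work \cite{Re03,Re10} treats creeping flows, either under restrictions on the flow or by supplementing the spectrum with a separate criterion for short waves. To our knowledge, the problem has remained open for general flows with inertia.

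\subsection{Main results}

For the Maxwell fluid we give a complete answer in the energy space.

\begin{Theorem}\label{maxwell}
Let $\nu=0$ and $\rho>0$, and set
\[
\delta:=\alpha\min\Big\{\frac1m,\ \frac14\Big(1+\frac1m\Big)\Big\}.
\]
For every $\delta'\in(0,\delta)$, the spectrum of $G$ in $\{\re z\geq-\delta'\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. If $P$ is the associated spectral projection, then
\[
\norm{e^{tG}(I-P)}\leq ce^{-\delta't},\qquad t\geq0.
\]
In particular, $\omega(G)<0$ if and only if $G$ has no eigenvalue with $\re z\geq0$.
\end{Theorem}

The flow may have stagnation points or chaotic streamlines, and it may be faster than the elastic shear waves. At rest the constant $\delta=\alpha/2$ is optimal, because each Stokes eigenvalue $\mu$ gives the eigenvalues solving $\rho z(z+\alpha)+\mu=0$.

With a solvent we need a condition on the walls:
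\begin{enumerate}[label=(A\arabic*),start=3]
\item on each component of $\p\Omega$, either $U$ vanishes identically, or $d=2$ and $U$ has no zero.
\end{enumerate}
This covers flows driven by a force or a pressure gradient in any dimension. It also covers planar flows driven by sliding plates or by rotating, possibly eccentric, cylinders.

\begin{Theorem}\label{oldroyd}
Let $\nu>0$ and $\rho\geq0$, and assume (A3). Then
\[
\omega(G)\leq\max\{s(G),-\alpha/m\}.
\]
In particular, $\omega(G)<0$ if and only if $s(G)<0$. If $\p\Omega=\emptyset$, all conclusions of Theorem \ref{maxwell} hold with $\delta=\alpha/m$.
\end{Theorem}

Both theorems follow from a study of approximate eigenfunctions which tend weakly to zero. One part of such a sequence consists of shear waves. The base flow stretches these waves, but by equipartition of energy the stretching terms in the kinetic and the elastic energy cancel, and only relaxation remains. The other part moves with the particles. It is damped because a bounded solution $B$ of (A2) can exist only if material lines grow at a rate below $\alpha/2$. At a wall the pressure couples the two parts, and we control it by a Rellich identity and an explicit symbol computation.

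As an application we treat creeping Maxwell flows. Here the state space is $X:=\{\sigma\in\Sigma:\dv\sigma\in\nabla L^2\}$, and one must assume that the stress determines the velocity.

\begin{Theorem}\label{creeping}
Let $\rho=\nu=0$, and assume that $v=0$ is the only $v\in V$ with $\dv Ev\in\nabla L^2$. Then \eqref{lin} defines a strongly continuous semigroup on $X$, and all conclusions of Theorem \ref{maxwell} hold with $\delta=\alpha/m$.
\end{Theorem}

These results concern the linearized equations in $L^2$. We make no claim about stronger norms or nonlinear stability. Theorem \ref{oldroyd}, unlike the other two, does not cover moving walls in three dimensions.

\subsection{Motivation and connection to the literature}

Eigenvalue computations for \eqref{lin} are the main theoretical tool in the study of elastic and elasto-inertial instabilities; see the surveys \cite{CS22,RT21}. The energy method is a poor substitute. In its classical form it fails at arbitrarily small Reynolds numbers \cite{DES06}, and the recent entropy method for Couette flow \cite{BW23} needs a smallness condition.

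The wall modes of plane Couette flow were found by Gorodtsov and Leonov \cite{GL67}, and the spectrum of creeping shear flows is described in \cite{WRR99}. For non-parallel flows the closest results are due to Renardy. In \cite{Re00} he located the continuous spectrum, including the contribution of wall modes, for Maxwell flows slower than the shear waves. In \cite{Re03} he proved spectrally determined growth for a class of creeping Maxwell flows. In \cite{Re10} he showed, for more general constitutive laws than ours, that creeping flows fall under Shvydkoy's theory of advective equations \cite{Sh06}. Stability is then decided by the spectrum together with a system of ordinary differential equations along each streamline. He also showed that in this setting the modes at a wall at rest are spectrally determined; see \cite{Re11}. Our theorems allow inertia and moving walls, and they require no condition along streamlines.

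Several ideas below have earlier sources. For viscoelastic media at rest it is known that singularities are either stationary or of wave type, and that the memory changes only the amplitude of the latter \cite{Ki94,CHS26}. The boundary estimate in Proposition \ref{waves} is a form of hidden regularity in the sense of Lions \cite{Li88}. The range argument in Section \ref{sec_wp} is the one used for Nelson's commutator theorem \cite[Theorem X.37]{RS75}.

\subsection{Organization of the article}

Section \ref{sec_sing} contains the analysis of approximate eigenfunctions. The semigroup is constructed in Section \ref{sec_wp}. Theorems \ref{maxwell} and \ref{oldroyd} are proved in Section \ref{sec_stab}, and Theorem \ref{creeping} in Section \ref{sec_app}. The symbol computation at the wall is carried out in Appendix \ref{sec_wall}.

\section{Approximate eigenfunctions and damping of singularities}\label{sec_sing}

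We write $\norm{\cdot}$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2(\Omega)$. Put $S:=(A+A^T)/2$ and
\[
\Delta_B:=\p_jB^{jk}\p_k,\qquad b(\eta,w):=\ip{(\nabla\eta)B}{\nabla w}.
\]
Pressures are normalized to have mean zero. We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $q,\nabla q\in H^{-1}$, then $q\in L^2$, and $\norm q\leq c\norm{\nabla q}_{H^{-1}}$ when $q$ has mean zero. An element of $H^{-1}$ which annihilates all divergence free fields in $H^1_0$ is such a gradient \cite[Chapter IV]{BF13}.
\item If $\eta\in V$ and $-\Delta_B\eta+\nabla p=f\in L^2$, then $\norm\eta_{H^2}+\norm p_{H^1}\leq c\norm f$ \cite{GM82}.
\item If $\p\Omega\neq\emptyset$, the harmonic extension $\K$ is an isomorphism from $H^{-1/2}(\p\Omega)$ onto the harmonic functions in $L^2(\Omega)$ \cite[Chapter 2]{LM72}.
\end{enumerate}

By the Lax--Milgram lemma and (F1), every matrix field $\sigma\in L^2$ has a unique decomposition
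\begin{equation}\label{decomp}
\dv\sigma=\Delta_B\eta+\nabla q,\qquad \eta=:\Theta\sigma\in V,\quad q=:Q\sigma\in L^2.
\end{equation}
We denote by $\Theta_0,Q_0$ the operators obtained with $\Delta$ in place of $\Delta_B$. With $\mathcal Nw:=(\dv B)\otimes w$, a direct computation gives
\begin{equation}\label{divE}
\dv(Ew+\mathcal Nw)=\Delta_Bw,\qquad w\in V.
\end{equation}
The map $\dv\mathcal N:H\to H^{-1}$ is compact. Indeed, it equals $w\mapsto w\cdot\nabla\dv B$ if $B$ is smooth, and it depends continuously on $B\in C^1$.

Let $\phi_t$ be the flow of $U$, which preserves $\Omega$ and the volume. The pullback $\phi_t^*$ of scalars, vector fields and contravariant two-tensors is a strongly continuous group on $L^2$ and $H^1_0$, and it preserves $H$ and $V$. On each of these spaces its generator is $\Lie$ with its maximal domain. In particular $U\cdot\nabla$ is skew-adjoint on $L^2$. We call a bounded operator $K$ between two such spaces \emph{regular} if $\norm{\phi_t^*K-K\phi_t^*}=O(t)$ as $t\to0$. By taking difference quotients, we see that a regular operator preserves the domain of $\Lie$ and that $[\Lie,K]$ is bounded. Sums and products of regular operators are regular.

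\begin{Lemma}\label{regular}
The following operators are regular: $\nabla:H^1_0\to L^2$, multiplication on $L^2$ by a $C^1$ coefficient or by a first derivative of $B$, the operators $\Theta,Q,\Theta_0,Q_0$, and, if $\p\Omega\neq\emptyset$, the Dirichlet solution operator $\Delta_B^{-1}\nabla:L^2\to H^1_0$.
\end{Lemma}

\begin{proof}
The operators $\phi_t^*$ and $w\mapsto w\circ\phi_t$ differ by $O(t)$ on $H^j$ for $j\leq2$. By (A2) we have $\p_t\phi_t^*B=\alpha\phi_t^*(I-B)$, so that
\begin{equation}\label{Bt}
\norm{\phi_t^*B-B}_{C^1}+\norm{B\circ\phi_t-B}_{C^1}=O(t).
\end{equation}
The claims on $\nabla$ and on multiplications now follow from the chain rule. Consequently the forms in the weak formulation of \eqref{decomp},
\[
b(\eta,w)+\ip q{\dv w}=\ip\sigma{\nabla w},\qquad w\in H^1_0,
\]
change by $O(t)$ when both arguments are pulled back. Thus $(\phi_t^*\eta,\phi_t^*q)$ solves \eqref{decomp} for $\phi_t^*\sigma$, up to an error $O(t)\norm\sigma$ in $H^{-1}$. Coercivity and (F1) show that $\Theta$ and $Q$ are regular. The other solution operators are treated in the same way.
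\end{proof}

For a symmetric matrix field $M$ we write $M':=U\cdot\nabla M+MA+A^TM$. Then $I'=2S$, and (A2) gives
\begin{equation}\label{Binv}
(B^{-1})'=\alpha(B^{-1}-B^{-2}).
\end{equation}

\begin{Lemma}\label{stretch}
Let $2\Lambda:=\alpha-\alpha/m$. Then $\Lambda\geq0$, and for $t\geq0$ one has $|\nabla\phi_t|\leq ce^{\Lambda t}$ and $|\nabla^2\phi_t|\leq cte^{2\Lambda t}$.
\end{Lemma}

\begin{proof}
If $\dot e=Ae$ along a trajectory, then \eqref{Binv} gives $\frac d{dt}(e\cdot B^{-1}e)\leq2\Lambda\,e\cdot B^{-1}e$. This proves the first bound, and $\Lambda\geq0$ because $\det\nabla\phi_t=1$. Differentiating the variational equation and using Duhamel's formula, we get $|\nabla^2\phi_t|\leq c\int_0^te^{\Lambda(t-s)}e^{2\Lambda s}\,ds$.
\end{proof}

From now on we omit the index of sequences. We write $o_Y(1)$ for a sequence tending to zero in the norm of $Y$. A \emph{singular sequence} consists of $z\in\mathbb C$, $v\in V$ and $\sigma\in\Sigma$ with $\Lie\sigma\in\Sigma$, such that
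\[
\re z\to\gamma\in(-\alpha/m,\infty),\qquad v\wk0\text{ in }H,\qquad\sigma\wk0\text{ in }\Sigma,
\]
and such that, with $\eta:=\Theta\sigma$ and some $p\in L^2$,
\begin{align}
\rho(z+U\cdot\nabla+A)v+\nabla p&=\nu\Delta v+\Delta_B\eta+o_{L^2}(1),\label{mom}\\
(z+\alpha+\Lie)\sigma&=Ev+o_{L^2}(1).\label{con}
\end{align}
No bound on $\im z$ is assumed. We put
\[
q:=Q\sigma,\qquad\Phi:=\nabla\eta,\qquad D:=i\im z+U\cdot\nabla.
\]
Then $q\wk0$, $\Phi\wk0$ and $\eta\to0$ in $L^2$, and $D$ is skew-adjoint. A bounded sequence $w$ in $L^2$ or $H^1_0$ is called \emph{slow} if $Dw$ is bounded in the same space. Slow sequences represent singularities which move with the particles, and regular operators preserve them.

The next two propositions use only the constitutive law \eqref{con}.

\begin{Proposition}\label{reduced}
For a singular sequence, let $g:=(z+\Lie)\eta-v$ and $\dot q:=(z+\alpha+U\cdot\nabla)q$. Then
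\begin{equation}\label{G}
\Delta_Bg+\alpha\Delta\eta+(z+\alpha+\Lie)\nabla q=o_{H^{-1}}(1).
\end{equation}
Moreover $g\wk0$ in $V$, the sequence $q$ is slow, and $\Delta q\to0$ in $H^{-2}$. For every real symmetric $M\in C^1(\overline\Omega)$,
\begin{multline}\label{energy}
\Big\langle\Big(\gamma M+\frac{\alpha M-M'}2\Big)\Phi B,\Phi\Big\rangle+\frac\alpha2\ip{M\Phi}\Phi\\
=\re\Big(b(v,M\eta)-\ip{\dot q}{\dv(M\eta)}+2\ip q{\dv(SM\eta)}\Big)+o(1).
\end{multline}
\end{Proposition}

\begin{proof}
\textbf{Step 1 (Reduced equation).} Since $\Theta$ is regular, $g\in V$. By (A1) and (A2), the following identities hold in the sense of distributions:
\begin{align}
\dv\Lie\sigma&=\Lie\dv\sigma-\sigma^{jk}\p_j\p_kU,\notag\\
(\Lie+\alpha)\Delta_Bw&=\Delta_B\Lie w+\alpha\Delta w+[\Delta_B,A]w,\qquad w\in H^1.\label{comm}
\end{align}
For $w=\eta$ the last term in each line tends weakly to zero in $L^2$, hence strongly in $H^{-1}$. Taking the divergence of \eqref{con}, and using \eqref{decomp}, \eqref{divE} and the compactness of $\dv\mathcal N$, we obtain \eqref{G}.

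Next, $(z+\alpha+\Lie)\nabla q=\nabla\dot q-2S\nabla q$. Hence $\dot q\in L^2$ by \eqref{G} and (F1), and $\dot q$ has mean zero. For $w\in H^1_0$, equation \eqref{G} reads
\begin{equation}\label{Gweak}
b(g,w)+\ip{\dot q}{\dv w}=-\alpha\ip\Phi{\nabla w}+2\ip q{\dv(Sw)}+o(1)\norm w_{H^1}.
\end{equation}
Taking $w\in V$ shows that $g\wk0$ in $V$. Then (F1) shows that $\dot q$ is bounded, so $q$ is slow.

\textbf{Step 2 (Interior pressure).} For $w\in V$ one has $\dv\Delta_Bw=\p_j(\p_iB^{jk}\p_kw^i)$. Therefore
\begin{equation}\label{cpt}
\dv\Delta_B:V\to H^{-2}\quad\text{is compact.}
\end{equation}
Since $\dv\Lie w=U\cdot\nabla\dv w$ for vector fields, the divergence of \eqref{G} gives
\[
r:=(z+\alpha+U\cdot\nabla)\Delta q=o_{H^{-2}}(1).
\]
For $\varphi\in C_c^\infty(\Omega)$, Lemma \ref{stretch} gives $\norm{\varphi\circ\phi_t}_{H^2}\leq c(1+t)e^{2\Lambda t}\norm\varphi_{H^2}$. As $\gamma+\alpha>2\Lambda$, we may integrate the derivative of $e^{-(z+\alpha)t}\ip{\Delta q}{\varphi\circ\phi_t}$ over $t\geq0$. This yields
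\[
\ip{\Delta q}\varphi=\int_0^\infty e^{-(z+\alpha)t}\ip r{\varphi\circ\phi_t}\,dt=o(1)\norm\varphi_{H^2}.
\]

\textbf{Step 3 (Energy identity).} We have $\nabla\Lie\eta=U\cdot\nabla\Phi+\Phi A-A\Phi+o_{L^2}(1)$. The skew-adjointness of $U\cdot\nabla$ thus gives
\[
2\re\ip{M(\nabla\Lie\eta)B}\Phi=-\ip{M'\Phi B}\Phi-\ip{M\Phi\,\Lie B}\Phi+o(1).
\]
We apply $\re b(\,\cdot\,,M\eta)$ to $(z+\Lie)\eta=v+g$. Since $\nabla(M\eta)=M\Phi+(\nabla M)\eta$, this produces the additional term
\[
e:=\ip{\nabla(v+g)B}{(\nabla M)\eta}.
\]
It is zero if $M$ is constant, and it tends to zero if $v$ is bounded in $V$. These are the only two cases in which we use \eqref{energy}; in general $b(v,M\eta)$ in \eqref{energy} is to be read as its principal part $\ip{M(\nabla v)B}\Phi$, and then no such term occurs. Finally we insert $\Lie B=\alpha(I-B)$, and we evaluate $\ip{M(\nabla g)B}\Phi=b(g,M\eta)+o(1)$ by \eqref{Gweak}. The result is \eqref{energy}.
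\end{proof}

The orthogonal complement of the harmonic functions in $L^2$ is $\Delta H^2_0$. Hence, if $h$ is the orthogonal projection of $q$ onto the harmonic functions,
\begin{equation}\label{harm}
\norm{q-h}\leq c\norm{\Delta q}_{H^{-2}}.
\end{equation}
If $\p\Omega=\emptyset$ then $h=0$. Otherwise $h$ represents the wall modes, and we control it by the following lemma, which is proved in Appendix \ref{sec_wall}.

\begin{Lemma}\label{wall}
Let $\p\Omega\neq\emptyset$, and suppose that $q\wk0$ in $L^2$ and $\Delta q\to0$ in $H^{-2}$. Define $\zeta,\chi\in H^1_0$ by $\Delta_B\zeta=\nabla q$ and $\Delta_B\chi=\Delta\zeta$. Then
\[
\re\ip{\dv\chi}{\dv\zeta}\geq m^{-1}\norm{\dv\zeta}^2-o(1).
\]
\end{Lemma}

\begin{Proposition}\label{stress}
If $\eta\to0$ in $V$ along a singular sequence, then $\sigma\to0$ in $\Sigma$.
\end{Proposition}

\begin{proof}
\textbf{Step 1 (Wall modes).} We claim that $q\to0$. If $\p\Omega=\emptyset$, this is \eqref{harm}. Otherwise let $\zeta,\chi$ be as in Lemma \ref{wall}. By Lemma \ref{regular} we have $\Lie\zeta\in H^1_0$. Using \eqref{comm} with $w=\zeta$, we rewrite \eqref{G} as
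\[
(z+\Lie)\zeta+g+\alpha\chi=o_{H^1}(1).
\]
Taking the divergence removes $g$, so that $(z+U\cdot\nabla)\dv\zeta+\alpha\dv\chi=o_{L^2}(1)$. We pair this with $\dv\zeta$ and apply Lemma \ref{wall}:
\[
(\gamma+\alpha/m)\norm{\dv\zeta}^2\leq o(1).
\]
Thus $\dv\zeta\to0$. By (F1), $\norm q^2\leq c\,b(\zeta,\zeta)=c\ip q{\dv\zeta}\to0$.

\textbf{Step 2 (Transported stress).} Now \eqref{Gweak} gives $g\to0$ in $V$. Since $E:V\to\Sigma$ is regular, \eqref{con} implies
\[
(z+\alpha+\Lie)(\sigma-E\eta)=-Eg-\alpha E\eta-[\Lie,E]\eta+o_{L^2}(1)=o_{L^2}(1).
\]
By Lemma \ref{stretch}, $\norm{\phi_{-t}^*}\leq ce^{2\Lambda t}$ on $\Sigma$ for $t\geq0$. Hence the operators $(z+\alpha+\Lie)^{-1}=\int_0^\infty e^{-(z+\alpha)t}\phi_{-t}^*\,dt$ are uniformly bounded, and $\sigma\to0$.
\end{proof}

It remains to show that $\eta\to0$. We begin with the Maxwell fluid, where $\eta$ is the displacement of a shear wave.

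\begin{Proposition}\label{waves}
Let $\nu=0<\rho$. Along a singular sequence with $\gamma>-\frac\alpha4(1+\frac1m)$, one has $v\to0$ and $\sigma\to0$ in $L^2$.
\end{Proposition}

\begin{proof}
\textbf{Step 1 (Set-up).} By (F2), each $\eta$ is in $H^2$ and each $p$ is in $H^1$. We write \eqref{mom} and the definition of $g$ as
\begin{equation}\label{wave}
\rho Dv+\nabla p=\Delta_B\eta+f,\qquad D\eta=v+\tilde g,
\end{equation}
where $f\wk0$ in $L^2$ and $\tilde g\wk0$ in $H^1_0$. Since $\eta$ is divergence free and vanishes on $\p\Omega$, there we have
\begin{equation}\label{bdry}
\nabla\eta=\p_n\eta\otimes n,\qquad n\cdot\p_n\eta=0.
\end{equation}
Put $a:=\norm{\p_n\eta}_{L^2(\p\Omega)}$.

\textbf{Step 2 (Compactness of the pressure).} Given $\psi\in L^2$ with mean zero, let $\varphi\in H^2$ solve $\Delta\varphi=\psi$, $\p_n\varphi=0$. As $v,\Lie v\in H$, we have $\ip{Dv}{\nabla\varphi}=\ip{Av}{\nabla\varphi}$. Two integrations by parts, together with \eqref{bdry} and $\dv\eta=0$, give
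\[
\ip{\Delta_B\eta}{\nabla\varphi}=\int_{\p\Omega}(n\cdot Bn)\,\p_n\eta\cdot\nabla\bar\varphi+\int_\Omega\p_iB^{jk}\,\p_k\eta^i\,\p_j\bar\varphi.
\]
Pairing the first equation in \eqref{wave} with $\nabla\varphi$, we find
\begin{equation}\label{pressure}
|\ip p\psi|\leq c(1+a)\big(\norm{\nabla\varphi}+\norm{\nabla\varphi}_{L^2(\p\Omega)}\big).
\end{equation}
In particular $\norm p\leq c(1+a)$.

To bound $a$, we extend $n$ to a smooth field on $\overline\Omega$ and pair the same equation with $n\cdot\nabla\eta$. By \eqref{wave} and \eqref{bdry},
\begin{align*}
\re\ip{\Delta_B\eta}{n\cdot\nabla\eta}&=\frac12\int_{\p\Omega}(n\cdot Bn)|\p_n\eta|^2+O(1),\\
\ip{\nabla p}{n\cdot\nabla\eta}&=-\ip p{\p_in^k\,\p_k\eta^i}=O(\norm p),\\
\re\ip{Dv}{n\cdot\nabla\eta}&=-\re\ip v{n\cdot\nabla(v+\tilde g)+[U\cdot\nabla,n\cdot\nabla]\eta}=O(1).
\end{align*}
In the last line we used $2\re\ip v{n\cdot\nabla v}=-\int_\Omega|v|^2\dv n$. Therefore $a^2\leq c(1+\norm p)\leq c(1+a)$, and $a$ is bounded. The map $\psi\mapsto(\nabla\varphi,\nabla\varphi|_{\p\Omega})$ is compact into $L^2(\Omega)\times L^2(\p\Omega)$. By \eqref{pressure}, $p$ lies in the image of a fixed ball under the adjoint map. Thus the sequence $p$ is precompact in $L^2$.

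\textbf{Step 3 (Equipartition).} Let $M:=\gamma I+S$. We pair the first equation in \eqref{wave} with $M\eta$. By Step 2, $\ip p{\dv(M\eta)}\to0$. Since $\eta,\tilde g\to0$ in $L^2$,
\[
\ip{Dv}{M\eta}=-\ip v{D(M\eta)}=-\ip v{Mv}+o(1).
\]
It follows that $\rho\ip{Mv}v=\ip{M\Phi B}\Phi+o(1)$. Pairing \eqref{mom} with $v$ now gives
\begin{equation}\label{equi}
\re b(v,\eta)=-\rho\ip{Mv}v+o(1)=-\ip{(\gamma I+S)\Phi B}\Phi+o(1).
\end{equation}

\textbf{Step 4 (Decoupling).} Since $q$ is slow, $w:=\Theta(qS)$ is slow in $H^1_0$. Hence $w$ and $Dw$ are precompact in $L^2$. By \eqref{wave},
\[
\ip\Phi{qS}=b(\eta,w)=\rho\ip v{Dw}+\ip fw\to0.
\]
Therefore $\ip q{\dv(S\eta)}\to0$.

\textbf{Step 5 (Final estimate).} We use \eqref{energy} with the weight $I$, for which the term containing $\dot q$ vanishes. By Step 4 and \eqref{equi}, the terms containing $S$ cancel, and we are left with
\[
\Big(2\gamma+\frac\alpha2\Big)b(\eta,\eta)+\frac\alpha2\norm\Phi^2=o(1).
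\]
As $\norm\Phi^2\geq b(\eta,\eta)/m$, the assumption on $\gamma$ gives $\eta\to0$ in $V$. Pairing the first equation in \eqref{wave} with $\eta$ gives $\rho\norm v^2=b(\eta,\eta)+o(1)\to0$. Proposition \ref{stress} completes the proof.
\end{proof}

\begin{Proposition}\label{solvent}
Let $\nu>0$ and $\rho\geq0$. Along a singular sequence, $q$ and $q_0:=Q_0\sigma$ are slow, and $\Delta q,\Delta q_0\to0$ in $H^{-2}$. If $q,q_0\to0$ in $L^2$, then $v\to0$ and $\sigma\to0$ in $L^2$.
\end{Proposition}

\begin{proof}
\textbf{Step 1 (Removal of inertia).} Pairing \eqref{mom} with $v$ and taking real parts shows that $v$ is bounded in $V$. Thus $v\to0$ in $L^2$, and $\sigma$ is slow by \eqref{con}. Hence $\eta$, $q$, $q_0$ and $v_0:=-\nu^{-1}\Theta_0\sigma$ are slow. By definition,
\begin{equation}\label{stokes}
\nu\Delta v_0+\Delta_B\eta=\nabla(q_0-q).
\end{equation}
Together with \eqref{cpt} and Proposition \ref{reduced}, this gives $\Delta q_0\to0$ in $H^{-2}$. The difference $w:=v-v_0$ tends to zero in $L^2$, and $\re\ip{Dw}w=0$. Subtracting \eqref{stokes} from \eqref{mom} and pairing with $w$, we get
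\[
\nu\norm{\nabla w}^2=-\rho\re\ip{Dv_0}w+o(1)=o(1).
\]

\textbf{Step 2 (Final estimate).} Assume that $q,q_0\to0$, and let $M:=B^{-1}$. Pairing \eqref{stokes} with $Mv_0$ gives
\[
\re b(v,M\eta)=\re b(\eta,Mv_0)+o(1)=-\nu\ip{M\nabla v_0}{\nabla v_0}+o(1)\leq o(1).
\]
Since $\tr(M\Phi)$ is slow, we also have
\[
\ip{\dot q}{\dv(M\eta)}=\ip q{(\re z+\alpha-D)\tr(M\Phi)}+o(1)=o(1).
\]
Thus \eqref{energy} and \eqref{Binv} yield
\[
\gamma\ip{M\Phi B}\Phi+\frac\alpha2\ip{M^2\Phi B}\Phi+\frac\alpha2\ip{M\Phi}\Phi\leq o(1).
\]
The left-hand side is at least $(\gamma+\alpha/m)\ip{M\Phi B}\Phi$. Hence $\eta\to0$ in $V$, and Proposition \ref{stress} applies.
\end{proof}

\section{Well-posedness of the linearized problem}\label{sec_wp}

An operator $T$ is called quasi-dissipative if $\re\ip{Tx}x\leq c\norm x^2$ on its domain. By the Lumer--Phillips theorem, the closure of a densely defined quasi-dissipative operator generates a semigroup as soon as $z-T$ has dense range for some $z>c$.

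\begin{Proposition}\label{wp}
If $\rho+\nu>0$, the closure of $G_0$ generates a strongly continuous semigroup on $X$.
\end{Proposition}

\begin{proof}
\textbf{Step 1 (Positive viscosity).} If $\rho=0$, then $G_0$ is a bounded perturbation of $-\Lie$. If $\rho,\nu>0$, the viscous term absorbs the coupling terms, so $G_0$ is quasi-dissipative. For large $z>0$ we eliminate $\sigma$ from the resolvent equation by means of $(z+\alpha+\Lie)^{-1}=O(1/z)$. The remaining equation for $v$ is coercive on $V$, so $z-G_0$ is onto. From now on $\nu=0<\rho$.

\textbf{Step 2 (Convected waves).} Let $\mathbb P$ be the orthogonal projection onto $H$. By (F2), $\mathcal A:=-\mathbb P\Delta_B$ is positive and self-adjoint on $H$, with domain $H^2\cap V$. Give $Z:=H\times V$ the squared norm $\rho\norm v^2+b(\eta,\eta)$. Then $J(v,\eta):=(-\rho^{-1}\mathcal A\eta,v)$ is skew-adjoint and invertible, with domain $Z_1:=V\times(H^2\cap V)$. Moreover $\Lie$ maps $Z_1$ into $Z$. For small $t$ we claim that
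\begin{equation}\label{quasi}
\norm{\phi_t^*x}_Z\leq(1+c|t|)\norm x_Z,\qquad\norm{J\phi_t^*x}_Z\leq(1+c|t|)\norm{Jx}_Z.
\end{equation}
Only the bound for $\mathcal A\phi_t^*\eta$ needs an argument. Write $\Delta_B\eta=-\mathcal A\eta+\nabla p$. The identity $(\Delta_B\eta)\circ\phi_t=\Delta_{\phi_t^*B}(\eta\circ\phi_t)$, together with \eqref{Bt} and (F2), gives
\[
\Delta_B\phi_t^*\eta=-(\mathcal A\eta)\circ\phi_t+\nabla(p\circ\phi_t)+O(t)\norm{\mathcal A\eta}\quad\text{in }L^2.
\]
Applying $\mathbb P$ proves the claim.

Differentiating $\re\ip{\phi_t^*x}x_Z$ and $\re\ip{\phi_t^*x}{J^*Jx}_Z$ at $t=0$, we deduce from \eqref{quasi} that
\[
|\re\ip{\Lie x}x_Z|\leq c\norm x_Z^2,\qquad|\re\ip{\Lie x}{J^*Jx}_Z|\leq c\norm{Jx}_Z^2,
\]
for $x\in Z_1$ and $x\in D(J^2)$ respectively. Thus $J-\Lie$ is quasi-dissipative on $Z_1$. If $z>c$ and $y$ is orthogonal to the range of $z-J+\Lie$, we write $y=J^*Jx$ and get
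\[
0=\re\ip{(z-J+\Lie)x}{J^*Jx}_Z\geq(z-c)\norm{Jx}_Z^2.
\]
So the range is dense. Consequently the closure of $\mathcal M:=(J-\Lie)\oplus(-\Lie)$, defined on $Y_1:=Z_1\times D(\Lie)$, generates a semigroup on $Y:=Z\times\Sigma$.

\textbf{Step 3 (Return to the stress).} For $w\in V$ put
\[
Rw:=Ew+\nabla w_0+(\nabla w_0)^T,\qquad w_0:=\Theta_0\mathcal Nw.
\]
Then $R:V\to\Sigma$ is regular, $R-E$ is bounded on $H$, and $\Theta R=I$ by \eqref{divE}. Since $\mathbb P(U\cdot\nabla v+Av)=\Lie v+2\mathbb P(Av)$, the operator $G_0$ differs by a bounded operator from
\[
(v,\sigma)\mapsto(-\Lie v-\rho^{-1}\mathcal A\Theta\sigma,\ Rv-\Lie\sigma).
\]
Let $\Pi:=I-R\Theta$. Define $\iota:X\to Y$ and $\pi:Y\to X$ by
\[
\iota(v,\sigma):=(v,\Theta\sigma,\Pi\sigma),\qquad\pi(v,\eta,s):=(v,R\eta+\Pi s).
\]
Then $\pi\iota=I$, $\iota D(G_0)\subset Y_1$ and $\pi Y_1\subset D(G_0)$. We have $\Pi R=0$ and $\Theta\Pi=0$, and $R,\Theta,\Pi$ are regular. Hence both $\iota G_0-\mathcal M\iota$ and $K:=G_0\pi-\pi\mathcal M$ are bounded. The first fact shows that $G_0$ is quasi-dissipative for the equivalent Hilbert norm $\norm{\iota x}_Y$. The second gives $(z-G_0)\pi=\pi(z-\mathcal M-\iota K)$ on $Y_1$, so $z-G_0$ has dense range for large $z$.
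\end{proof}

\section{Stability problem}\label{sec_stab}

We use the Gearhart--Pr\"uss theorem \cite{Pr84}: on a Hilbert space, $\omega(G)<a$ if and only if $(z-G)^{-1}$ exists and is bounded on $\{\re z\geq a\}$.

Suppose that $\norm x=1$, $(z-G)x\to0$ and $\re z\to\gamma>-\alpha/m$. As $D(G_0)$ is a core, we may assume that $x\in D(G_0)$. If $x\wk0$, we then have a singular sequence. The weak convergence is automatic when $|\im z|\to\infty$, because $z\ip xy=\ip x{G^*y}+o(1)$ for $y\in D(G^*)$.

\begin{proof}[Proof of Theorem \ref{maxwell}]
By Proposition \ref{waves}, every singular sequence with $\gamma>-\delta$ tends to zero in norm. Taking $z$ constant, we see that $z-G$ has finite-dimensional kernel and closed range for $\re z>-\delta$. It is invertible for large $z$, so it is Fredholm of index zero in this half-plane. The spectrum there thus consists of isolated eigenvalues of finite algebraic multiplicity \cite[Section IV.5]{Ka76}.

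Taking $|\im z|\to\infty$, we see that $\norm x\leq c\norm{(z-G)x}$ whenever $\re z\geq-\delta'$ and $|z|$ is large. Hence only finitely many eigenvalues satisfy $\re z\geq-\delta'$. The resolvent of the restriction of $G$ to $\ker P$ is bounded on this half-plane, and the Gearhart--Pr\"uss theorem gives the decay estimate.
\end{proof}

If $\nu>0$ and $\p\Omega=\emptyset$, every singular sequence tends to zero by Proposition \ref{solvent} and \eqref{harm}. The proof just given then yields the last statement of Theorem \ref{oldroyd}. We now assume $\nu>0$, $\p\Omega\neq\emptyset$ and (A3). In this case we do not prove that the wall modes are damped. We show instead that only a bounded number of them can resonate with a given large frequency.

Each component $\Gamma$ of $\p\Omega$ on which $U\neq0$ is a closed orbit. Let $T_\Gamma$ be its period and $t$ its time parameter. For $l\in\mathbb Z$, let $e_{\Gamma,l}$ equal $e^{2\pi ilt/T_\Gamma}$ on $\Gamma$ and zero on the rest of $\p\Omega$. For $\tau\in\mathbb R$ and $N\geq1$, let $P_{\tau,N}$ be the orthogonal projection of $L^2(\Omega)$ onto
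\[
\operatorname{span}\{\K e_{\Gamma,l}:\ |\tau+2\pi l/T_\Gamma|\leq N\}.
\]
For $x\in X$ with stress component $\sigma$, put $F_{\tau,N}x:=(P_{\tau,N}Q\sigma,P_{\tau,N}Q_0\sigma)$. The norm and the rank of $F_{\tau,N}$ are bounded independently of $\tau$. If all walls are at rest, $F_{\tau,N}=0$.

\begin{Proposition}\label{finite}
Let $\re\lambda>-\alpha/m$. There is $N$ such that, for $|\tau|\geq N$ and $x\in D(G)$,
\[
\norm x\leq N\norm{(\lambda+i\tau-G)x}+N\norm{F_{\tau,N}x}.
\]
\end{Proposition}

\begin{proof}
\textbf{Step 1 (A commutator estimate).} For $\beta\in C^\infty(\p\Omega)$, let $h:=\K\beta$ and $w:=U\cdot\nabla h-\K(U\cdot\nabla\beta)$. Then $w$ vanishes on $\p\Omega$, and $\Delta w=2\p_jU^k\p_j\p_kh+\Delta U\cdot\nabla h$. For $\varphi\in H^2\cap H^1_0$ and $\psi:=2A\nabla\varphi+\varphi\Delta U$, we find
\[
\ip w{\Delta\varphi}=-\ip{\nabla h}\psi=\ip h{\dv\psi}-\int_{\p\Omega}\beta\,n\cdot\bar\psi.
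\]
Since $\norm\psi_{H^1}\leq c\norm{\Delta\varphi}$, it follows from (F3) that
\begin{equation}\label{Kcomm}
\norm{U\cdot\nabla\K\beta-\K(U\cdot\nabla\beta)}\leq c\norm\beta_{H^{-1/2}}.
\end{equation}
By density, this remains true if $\beta$ is $H^{1/2}$ on the moving components and $H^{-1/2}$ on the others.

\textbf{Step 2 (Non-resonant modes).} If the proposition fails, there is a sequence indexed by $N$ with $|\tau|\geq N$, $\norm x=1$, $(\lambda+i\tau-G)x\to0$ and $F_{\tau,N}x\to0$. It is a singular sequence. Put $D_\tau:=i\tau+U\cdot\nabla$. By Proposition \ref{solvent}, $D_\tau q$ is bounded.

Let $h=\K\beta$ be the harmonic projection of $q$. Let $\beta'$ be the part of the Fourier series of $\beta$ on the moving components with $|\tau+2\pi l/T_\Gamma|\leq N$. It is bounded in $H^{-1/2}$. We divide the other Fourier coefficients by $i(\tau+2\pi l/T_\Gamma)$, and on the components at rest we divide $\beta$ by $i\tau$. This gives
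\[
\beta=\beta'+D_\tau\beta'',\qquad\norm{\beta''}_{H^{-1/2}}\leq c/N.
\]
By \eqref{Kcomm},
\[
\norm h^2=\ip qh=\ip{P_{\tau,N}q}{\K\beta'}-\ip{D_\tau q}{\K\beta''}+O(1/N)\to0.
\]
Thus $q\to0$ by \eqref{harm}. The same argument gives $q_0\to0$. Proposition \ref{solvent} now shows that $x\to0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oldroyd}]
Suppose that $\omega:=\omega(G)>a:=\max\{s(G),-\alpha/m\}$. If the resolvent were bounded on the line $\re z=\omega$, it would be bounded on a strip around it, hence on $\{\re z\geq\omega\}$. The Gearhart--Pr\"uss theorem excludes this. So there are $\tau_j$ with $|\tau_j|\to\infty$ and
\begin{equation}\label{blow}
\norm{(\omega+i\tau_j-G)^{-1}}\to\infty.
\end{equation}
Fix $\lambda_0>\omega$. The operators $R_j:=(\lambda_0+i\tau_j-G)^{-1}$ are uniformly bounded. Set
\[
T_j(\lambda):=(\lambda+i\tau_j-G)R_j=I+(\lambda-\lambda_0)R_j.
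\]
For each $\lambda$ with $\re\lambda>a$, Proposition \ref{finite} applied to $R_jy$ gives $c$ and $N$ such that, for large $j$,
\begin{equation}\label{semiF}
\norm y\leq c\norm{T_j(\lambda)y}+c\norm{F_{\tau_j,N}R_jy},\qquad y\in X.
\end{equation}

Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. Let $X_{\mathcal U}$ be the Hilbert space of bounded sequences in $X$, with norm $\lim_{\mathcal U}\norm{y_j}$, modulo null sequences. The $T_j(\lambda)$ induce a holomorphic family $T(\lambda)$ on $X_{\mathcal U}$, with $T(\lambda_0)=I$. The operators $F_{\tau_j,N}R_j$ have bounded norm and bounded rank, so they induce an operator of finite rank. By \eqref{semiF}, $T(\lambda)$ has finite-dimensional kernel and closed range for $\re\lambda>a$. It is therefore Fredholm of index zero there. By the analytic Fredholm theorem, it is invertible off a discrete set.

Choose a closed disc in $\{\re\lambda>a\}$, centred at $\omega$, on whose boundary $T$ is invertible. There is $\varepsilon>0$ such that $\norm{T(\lambda)y}\geq2\varepsilon\norm y$ on this circle. For all $j$ in some set belonging to $\mathcal U$, we then have $\norm{T_j(\lambda)y}\geq\varepsilon\norm y$ on the whole circle. Indeed, otherwise we could pick violating points $\lambda_j$ and unit vectors $y_j$, and pass to the limit along $\mathcal U$.

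Since $a\geq s(G)$, each $T_j(\lambda)^{-1}$ is holomorphic on the disc. The maximum principle gives $\norm{T_j(\omega)^{-1}}\leq1/\varepsilon$ for infinitely many $j$. As $(\omega+i\tau_j-G)^{-1}=R_jT_j(\omega)^{-1}$, this contradicts \eqref{blow}.
\end{proof}

\section{Applications}\label{sec_app}

Purely elastic instabilities are often studied with neither inertia nor solvent. There are then no shear waves, and Proposition \ref{stress} alone suffices.

\begin{proof}[Proof of Theorem \ref{creeping}]
The state space is $X=\Sigma\cap\ker\Theta$. By \eqref{divE}, $\Theta E=I-\Theta\mathcal N$ is a compact perturbation of the identity on $V$. It is injective by assumption, hence invertible. Applying $\Theta$ to the second equation in \eqref{lin} gives
\[
v=W\sigma,\qquad W:=(\Theta E)^{-1}[\Theta,\Lie],
\]
and $W:\Sigma\to V$ is bounded by Lemma \ref{regular}. The operator $\widetilde G:=-\Lie-\alpha+EW$ generates a group on $\Sigma$. It satisfies $\Theta\widetilde G=-(\Lie+\alpha)\Theta$, so this group leaves $X$ invariant. Let $G$ be the generator of its restriction to $X$.

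Suppose that $\sigma\wk0$ in $X$, $(z-G)\sigma\to0$ and $\re z\to\gamma>-\alpha/m$. Then $(z,W\sigma,\sigma)$ is a singular sequence with $\eta=0$, and $\sigma\to0$ by Proposition \ref{stress}. We conclude as in the proof of Theorem \ref{maxwell}.
\end{proof}

\begin{Remark}
Suppose that $\Omega$ and $(U,B)$ are invariant under a torus of isometries, as for Couette, Poiseuille and Taylor--Couette flow with fixed periods. The finite-dimensional eigenspaces of $G$ then split into Fourier modes. Theorems \ref{maxwell} and \ref{creeping} show that only finitely many wave numbers carry an eigenvalue with $\re z\geq-\delta'$. If none carries an eigenvalue with $\re z\geq0$, then all modes decay with a common rate and a common constant.
\end{Remark}

\appendix
\section{Derivation of the wall estimate}\label{sec_wall}

We use the following properties of Boutet de Monvel's calculus \cite{BdM71}. The operator $\K$ is a Poisson operator. The class of Poisson operators is preserved by composition on the left with differential operators, and with the Dirichlet solution operator of a smooth strongly elliptic scalar operator. If $K_1,K_2$ are Poisson operators, then $K_1^*K_2$ is a classical pseudodifferential operator on $\p\Omega$. Principal symbols are found by performing the same operations on the half-line, with frozen coefficients.

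\begin{proof}[Proof of Lemma \ref{wall}]
\textbf{Step 1 (Reduction to a symbol).} The maps $q\mapsto\dv\zeta$ and $q\mapsto\dv\chi$ are bounded on $L^2$, and they depend continuously in operator norm on $B\in C^0(\overline\Omega)$. The equation in (A2) plays no role in the lemma. We may therefore assume that $B$ is smooth, with $0<B\leq mI$. By \eqref{harm} and (F3), we may also assume that $q=\K\beta$ with $\beta\wk0$ in $H^{-1/2}(\p\Omega)$.

Then $\dv\zeta=K_1\beta$ and $\dv\chi=K_2\beta$, where $K_1,K_2$ are Poisson operators of the same order as $\K$. The operator $T:=K_1^*(K_2-m^{-1}K_1)$ has order $-1$. If its principal symbol is nonnegative, the sharp G{\aa}rding inequality gives $\re\ip{T\beta}\beta\geq-c\norm\beta_{H^{-1}}^2\to0$, which is the claim.

\textbf{Step 2 (The half-line problem).} Fix a boundary point and a unit tangent covector $\xi$, and let $y\geq0$ be the inward normal coordinate. Let $(b_{ij})$ be the $2\times2$ matrix of the form $B$ in the orthonormal pair $(\xi,-n)$. Its eigenvalues satisfy $0<\mu_1,\mu_2\leq m$. The frozen operators are
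\[
\Delta=\p_y^2-1,\qquad\Delta_B=b_{22}(\p_y+\ell)(\p_y-\bar\ell),\qquad\ell:=\frac{\sqrt{\mu_1\mu_2}+ib_{12}}{b_{22}}.
\]
We have $q=e^{-y}$ and $\nabla q=\mathbf a\,e^{-y}$, where $\mathbf a:=(i\xi,-1)$. Hence $\zeta=\mathbf a\,u$ and $\chi=\mathbf a\,u_1$, where $u,u_1$ decay, vanish at $y=0$, and solve $\Delta_Bu=e^{-y}$ and $\Delta_Bu_1=\Delta u$.

Put $\theta:=\dv\zeta=-(\p_y+1)u$. Since $\Delta_B\theta=0$, the function $\theta$ is a multiple of $e^{-\ell y}$. Thus $\Delta u=-(\p_y-1)\theta=(1+\ell)\theta$. From $\Delta_B(y\theta)=-2b_{22}(\re\ell)\theta$ we get
\[
u_1=-\frac{1+\ell}{2b_{22}\re\ell}\,y\theta.
\]
Using $\dv\chi=-(\p_y+1)u_1$ and integrating by parts, we obtain
\[
\int_0^\infty(\dv\chi)\,\bar\theta\,dy=\frac{|1+\ell|^2}{2b_{22}\re\ell}\int_0^\infty y|\theta|^2\,dy=\kappa\int_0^\infty|\theta|^2\,dy,
\]
where
\[
\kappa=\frac{|1+\ell|^2}{4b_{22}(\re\ell)^2}=\frac{b_{11}+b_{22}+2\sqrt{\mu_1\mu_2}}{4\mu_1\mu_2}=\frac14\Big(\frac1{\sqrt{\mu_1}}+\frac1{\sqrt{\mu_2}}\Big)^2\geq\frac1m.
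\]
The principal symbol of $T$ at $\xi$ is $(\kappa-1/m)\int_0^\infty|\theta|^2\,dy$, which is nonnegative.
\end{proof}

For plane Couette flow with Weissenberg number $\mathrm{Wi}$ and streamwise $\xi$, the formula gives $\kappa=\frac12+\frac12(1+\mathrm{Wi}^2)^{-1/2}$. Thus $\alpha\kappa$ agrees with the short wave decay rate of the wall modes of \cite{GL67}.

\end{document}
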